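# Well-posedness of systems with isolated discontinuity sets and of spatial Coulomb friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial Coulomb friction leads to vector fields with isolated codimension-2 discontinuity sets. We prove that analytic systems with any number of such sets, of any codimension, have unique forward solutions under a monotonicity condition that does not require symmetry. No genericity is assumed at tangencies or intersections. Regularised solutions converge to this solution, whatever the regularisation function.

It follows that a mechanical system with several independent closed contacts is well posed below an explicit friction threshold, even when the normal forces depend on the friction forces. For one unilateral contact we include lift-off and impacts, and the threshold is sharp. In particular, the uniform Painlevé rod has exactly one motion in three dimensions for every $\mu<4/3$.

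**AMS subject classifications.** 34A36, 34A60, 34E15, 70F40

## 1 Introduction

Piecewise-smooth dynamical systems are the usual setting for problems with dry friction. When two bodies touch at a point in space, the friction force opposes the unit vector of the slip velocity. The vector field is then discontinuous on an isolated codimension-2 set, one for each contact [1, 2]. Cheesman, Kristiansen and Hogan [11] studied one such set by regularisation and blowup. They identified sliding with a slow flow and divided the "$e$-linear" systems into three cases. They also showed by example that the outcome can depend on the regularisation and on the direction of approach.

This leaves a basic question. When does the present state determine the future motion, and when do the regularised systems follow that motion? In mechanics the question goes back to Painlevé, who showed that determinism can fail for large friction (see [8, 10]). We prove that it holds for small friction in two general situations, and we find the exact threshold for one contact.

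### 1.1 Limitations of existing results

The convergence obtained in [11] from Fenichel's theorem concerns compact, normally hyperbolic critical manifolds. It does not cover the onset of slip or the intersection of several discontinuity sets. Moreover, a general rigid body is not $e$-linear, because the friction force alters the normal force.

This coupling also destroys the symmetry needed by monotonicity methods. Stewart [28] proved uniqueness for index-one differential variational inequalities with a symmetric positive definite matrix, and showed that positive definiteness alone is insufficient. Solvability for the accelerations, and existence of motions, are studied in [19, 21, 25, 27]. Uniqueness of the acceleration at an instant does not imply uniqueness of the motion.

With unilateral contact, uniqueness fails for $C^\infty$ forces even without friction [3, 26]. Ballard [3] restored it for frictionless systems with analytic data and independent constraints. Friction was included for a particle [4] and for collections of particles [9]; see the survey [5]. Dance [13] then found that the power series at the onset of slip can diverge, contrary to earlier claims, and he repaired the proof for one particle [14]. For particles, friction does not affect the normal acceleration. As far as we know, no corresponding theorem has been available for spatial contact when it does.

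In this paper we prove three results for analytic data.

- A monotone system with any number of isolated discontinuity sets has a unique forward solution, to which its regularisations converge (Theorem 3.1).
- This applies to any number of independent closed frictional contacts, below an explicit threshold (Theorem 4.3).
- A system with one unilateral frictional contact has a unique motion, through stick, slip, flight and impacts, if $\mu<\mu_*$. This fails for suitable forces if $\mu>\mu_*$ (Theorem 4.5).

The proof constructs a formal solution, realises it in a blown-up chart, and compares every other solution with it. Order-by-order constructions appear in [3, 14, 18], and Gronwall inequalities with a weight $1/t$ in [3]. Our comparison is a relative entropy argument in the spirit of Dafermos [12], and this is what removes the need for symmetry. Formal invariant curves are realised in great generality by Le Gal and Sanz Sánchez [17]. We give a direct construction that also preserves analytic identities, so that a contact which is formally on the point of slipping stays exactly so.

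### 1.2 Outline

In section 2 we define solutions and regularisations. In section 3 we prove the general theorem, and in section 4 we apply it to Coulomb friction. Section 5 treats the $e$-linear system and the Painlevé rod, and shows that analyticity cannot be dropped.

## 2 Preliminaries

The state $y=(x,z)$ lies in an open subset $\Omega$ of Euclidean space, with $x=(x_1,\dots,x_N)$ and $x_i\in\mathbb R^{k_i}$. Time may be a component of $z$. The discontinuity sets are $\Sigma_i=\{x_i=0\}$. Let $\mathcal B$ be the product of the closed unit balls of the $\mathbb R^{k_i}$. We consider

$$\dot y=V(u,y),\qquad u\in\mathcal B,\qquad u_i\cdot x_i=|x_i|\quad(i=1,\dots,N).\tag{2.1}$$

We write $V=(U,W)$, so that $\dot x_i=U_i$ and $\dot z=W$. Off $\Sigma_i$ the constraint gives $u_i=e(x_i):=x_i/|x_i|$. On $\Sigma_i$, $u_i$ is free in its ball.

For $N=1$ and $k_1=2$ this is the system of [11], together with its reduced problem on $\Sigma_1$. As in the regularisation used there, $V$ is specified inside the ball as well as on its boundary. When $V$ is affine in $u$, (2.1) is Filippov's inclusion [15].

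A *solution* is a pair $(u,y)$, with $u$ measurable and $y$ locally Lipschitz, that satisfies (2.1) almost everywhere. We identify functions $u$ that agree almost everywhere. No restriction is placed on the set of switching times. Since $\dot x_i=0$ almost everywhere on $\{x_i=0\}$, the constraint alone implies

$$x_i=|x_i|u_i,\qquad \frac{d}{dt}|x_i|=u_i\cdot\dot x_i\quad\text{a.e.}\tag{2.2}$$

**Assumption 2.1.** $V$ is real analytic on a neighbourhood of $\mathcal B\times\Omega$.

**Assumption 2.2.** There are positive, locally Lipschitz functions $d_i$ on $\mathcal B\times\Omega$ and a positive continuous function $\alpha$ on $\Omega$ such that, for all $u,\bar u\in\mathcal B$ and $y\in\Omega$,

$$\sum_i d_i(\bar u,y)\,(u_i-\bar u_i)\cdot\big(U_i(u,y)-U_i(\bar u,y)\big)\le-\alpha(y)|u-\bar u|^2 .\tag{2.3}$$

Letting $u\to\bar u$ in the interior of $\mathcal B$ and using continuity, we obtain

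$$\sum_i d_i(u,y)\,\eta_i\cdot\big(\partial_uU(u,y)\eta\big)_i\le-\alpha(y)|\eta|^2\quad\text{for all }\eta\text{ and all }u\in\mathcal B.\tag{2.4}$$

### 2.1 Regularisation

**Definition 2.3.** A *regularisation* is a family of $C^1$ functions $\phi_i^\varepsilon:\mathbb R^{k_i}\to\mathbb R$ such that $\phi_i^\varepsilon(0)=0$, $|\nabla\phi_i^\varepsilon|\le1$, and $\nabla\phi_i^\varepsilon\to e$ locally uniformly away from the origin as $\varepsilon\to0$. The regularised system is

$$\dot y=V(u,y),\qquad u_i=\nabla\phi_i^\varepsilon(x_i).\tag{2.5}$$

Both $\phi_i^\varepsilon(x_i)$ and $x_i\cdot\nabla\phi_i^\varepsilon(x_i)$ then converge locally uniformly to $|x_i|$. The maps

$$e_\Psi(x_i;\varepsilon)=\frac{x_i}{\sqrt{|x_i|^2+\varepsilon^2\Psi(|x_i|^2/\varepsilon^2)}}$$

of [11] are radial, hence gradients, and are all included. Each set $\Sigma_i$ may have its own function and its own scale.

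### 2.2 Standard results

A function of $t$ is *flat* if it is $O(t^Q)$ as $t\to0^+$ for every $Q$. We use four classical facts.

- **(P1)** Every formal power series is the Taylor series of a $C^\infty$ function (Borel).
- **(P2)** Every ideal of real analytic germs at a point is finitely generated.
- **(P3)** If $f$ is real analytic near $P_0$, with zero set $X\ni P_0$, then $\operatorname{dist}(P,X)^\gamma\le C|f(P)|$ near $P_0$ for some $C,\gamma>0$ (Łojasiewicz; see [7]).
- **(P4)** Let $\mathcal C\subset\mathbb R^k$ be nonempty, closed and convex, and let $\ell:\mathcal C\to\mathbb R^k$ be continuous. Suppose that $\mathcal C$ is bounded, or that $\ell$ is affine with linear part $A$ and $A+A^\intercal$ is negative definite. Then there is $\eta\in\mathcal C$ such that $\ell(\eta)$ lies in the outward normal cone of $\mathcal C$ at $\eta$ [16, Ch. I].

## 3 Blowup for the general system

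**Theorem 3.1.** *Let Assumptions 2.1 and 2.2 hold, and let $y_0\in\Omega$.*

*(a) System (2.1) has exactly one maximal forward solution $(u,y)$ with $y(0)=y_0$. If its interval of existence $[0,t_{\max})$ is bounded, the solution is not contained in any compact subset of $\Omega$.*

*(b) Every $t_0\in[0,t_{\max})$ is followed by an open interval on which $(u,y)$ is analytic and each $x_i$ either vanishes identically or has no zeros.*

*(c) Let $T<t_{\max}$. Let $(u^\varepsilon,y^\varepsilon)$ be maximal solutions of (2.5), or of (2.1) itself, with $y^\varepsilon(0)\to y_0$. Then they exist on $[0,T]$ for small $\varepsilon$. Moreover $y^\varepsilon\to y$ uniformly on $[0,T]$ and $u^\varepsilon\to u$ in $L^2(0,T)$.*

The main step is local. We include a term $my/t$, which is needed in section 4.2 for a normal force that grows from zero like $t^m$.

**Proposition 3.2.** *Let Assumptions 2.1 and 2.2 hold, with $0\in\Omega$ and $N\ge0$. Let $m\ge0$ be an integer. Then*

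$$\dot y+\frac mt\,y=V(u,y),\qquad u\in\mathcal B,\qquad u_i\cdot x_i=|x_i|\tag{3.1}$$

*has a solution $(u^*,y^*)$ on some interval $[0,T]$, with $y^*$ Lipschitz and $y^*(0)=0$. On $(0,T]$ it is analytic, and each $x_i^*$ either vanishes identically or has no zeros. Every solution with $y$ Lipschitz and $y(0)=0$ coincides with it near $t=0$.*

Explicit analytic dependence of $V$ on $t$ is allowed. It suffices to append to $z$ a component satisfying $\dot\theta+m\theta/t=m+1$, whose only bounded solution is $\theta=t$.

We prove Proposition 3.2 in sections 3.1–3.4. Fix a closed ball $\mathcal N\subset\Omega$ about $0$, and let $\alpha$ now denote the minimum of $\alpha(y)$ on $\mathcal N$. All time intervals lie in $[0,1]$.

### 3.1 The formal solution

For a real formal series $\hat f$, write $\hat f\succeq0$ if $\hat f=0$ or its first nonzero coefficient is positive.

**Lemma 3.3.** *There are formal series*

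$$\hat u=\sum_{p\ge0}u^{(p)}t^p,\qquad \hat r_i=\sum_{p\ge0}r_i^{(p)}t^{p+1},\qquad \hat z=\sum_{p\ge0}z^{(p)}t^{p+1}$$

*which, with $\hat x_i=\hat r_i\hat u_i$, solve the differential equation in (3.1). Writing $\hat s_i=1-|\hat u_i|^2=\sum_p s_i^{(p)}t^p$, they satisfy*

$$\hat r_i\succeq0,\qquad \hat s_i\succeq0,\qquad \hat r_i\hat s_i=0.$$

*Proof.* Apply (P4) to $U(\cdot,0)$ on $\mathcal B$. This gives $u^{(0)}\in\mathcal B$ with

$$U_i(u^{(0)},0)=(m+1)r_i^{(0)}u_i^{(0)},\qquad r_i^{(0)}\ge0,\qquad r_i^{(0)}s_i^{(0)}=0.$$

Put $z^{(0)}=W(u^{(0)},0)/(m+1)$.

Let $p\ge1$. Suppose that the coefficients of index less than $p$ have been chosen. Suppose also that, for each $i$, all the $r_i^{(j)}$ vanish or all the $s_i^{(j)}$ vanish, and that the first nonzero one among them, if any, is positive. Put $A=\partial_uU(u^{(0)},0)$, $c=p+1+m$ and $\eta=u^{(p)}$. The coefficients of $t^p$ give

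$$c\,r_i^{(p)}u_i^{(0)}=\ell_i(\eta):=(A\eta)_i-c\,r_i^{(0)}\eta_i+b_i,\qquad s_i^{(p)}=\beta_i-2u_i^{(0)}\cdot\eta_i,\tag{3.2}$$

where $b_i$ and $\beta_i$ are already known. Define a set $\mathcal C_i$ of values of $\eta_i$ as follows:

- the hyperplane $s_i^{(p)}=0$, if some earlier $r_i^{(j)}$ is nonzero;
- the whole space, if some earlier $s_i^{(j)}$ is nonzero;
- the half-space $s_i^{(p)}\ge0$, otherwise.

In the first and third cases $|u_i^{(0)}|=1$, so these sets are nonempty. By (2.4) and $r_i^{(0)}\ge0$, (P4) applies to the map $\eta\mapsto(d_i(u^{(0)},0)\ell_i(\eta))_i$ on $\prod_i\mathcal C_i$. Hence there is $\eta$ for which each $\ell_i(\eta)$ is outward normal to $\mathcal C_i$ at $\eta_i$.

In the first case (3.2) holds with some real $r_i^{(p)}$. In the second it holds with $r_i^{(p)}=0$. In the third it holds with $r_i^{(p)}\ge0$ and $r_i^{(p)}s_i^{(p)}=0$. The equation for $z$ now determines $z^{(p)}$, and the induction continues. ∎

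Define the disjoint sets of slipping and strictly sticking indices,

$$\mathcal S=\{i:\hat r_i\ne0\},\qquad \mathcal T=\{i:\hat s_i\ne0\}.$$

The remaining indices are formally on the point of slipping. Let $L\ge1$ be an integer greater than the orders of vanishing of all the nonzero series $\hat r_i$ and $\hat s_i$.

By (P1), choose smooth $u^\circ,r^\circ,z^\circ$ with Taylor series $\hat u,\hat r,\hat z$. We take $r_i^\circ\equiv0$ for $i\notin\mathcal S$. For $i\notin\mathcal T$ we normalise so that $|u_i^\circ|\equiv1$, which does not change the Taylor series. Put $x_i^\circ=r_i^\circ u_i^\circ$. Then $(u^\circ,y^\circ)$ satisfies the constraints in (3.1) for small $t$, and the differential equation up to a flat error.

### 3.2 Comparison of solutions

**Definition 3.4.** A *reference pair of exponent $\nu>0$* is a Lipschitz map $(\bar u,\bar y):[0,T]\to\mathcal B\times\mathcal N$ such that each index $i$ is of one of two types:

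1. $|\bar u_i|\equiv1$ and $\bar x_i=\bar r_i\bar u_i$, with $\bar r_i\ge0$ nondecreasing;
2. $\bar x_i\equiv0$, and $\bar s_i=1-|\bar u_i|^2$ satisfies $t\dot{\bar s}_i\le\nu\bar s_i$.

Its *residual* is $\varrho=\dot{\bar y}+m\bar y/t-V(\bar u,\bar y)$.

For small $T$, the pair $(u^\circ,y^\circ)$ is a reference pair of exponent $L$ with flat residual.

**Lemma 3.5.** *Let $(\bar u,\bar y)$ be a reference pair of exponent $\nu$. Let $(u,y)$ solve (3.1) on $[t_0,t_1]\subset(0,T]$, with $y\in\mathcal N$. Put*

$$H_i=|x_i|-\bar u_i\cdot x_i,\qquad E=\sum_i d_i(\bar u,\bar y)H_i+|y-\bar y|^2 .$$

*Then:*

*(a) $|y-\bar y|^2\le E\le C|y-\bar y|$.*

*(b) For $t\in[t_0,t_1]$,*

$$E(t)+\frac\alpha2\int_{t_0}^t|u-\bar u|^2\le C\,t^\nu\Big(t_0^{-\nu}E(t_0)+\int_{t_0}^t (t')^{-\nu}|\varrho(t')|^2\,dt'\Big).\tag{3.3}$$

*The constant $C$ does not depend on $(u,y)$, $t_0$ or $t_1$.*

*Proof.* (a) As a function of $x_i$, $H_i$ is nonnegative, is 2-Lipschitz and vanishes at $\bar x_i$.

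(b) Write $\delta u=u-\bar u$, $\delta y=y-\bar y$ and $r_i=|x_i|$. By (2.2), almost everywhere,

$$\dot H_i=\delta u_i\cdot\delta\dot x_i+\Gamma_i,\qquad \Gamma_i=\delta u_i\cdot\dot{\bar x}_i-r_i\,\dot{\bar u}_i\cdot u_i .$$

For an index of type 1 we have $\dot{\bar u}_i\cdot\bar u_i=0$ and $\dot{\bar r}_i\ge0$. Hence

$$\Gamma_i=\dot{\bar r}_i\,(u_i\cdot\bar u_i-1)-(r_i-\bar r_i)\,\dot{\bar u}_i\cdot\delta u_i\le C|\delta y||\delta u|.$$

For an index of type 2 we have $r_i=|\delta x_i|$ and $\tfrac12r_i\bar s_i\le r_i(1-|\bar u_i|)\le H_i$. Hence

$$\Gamma_i=-r_i\,\dot{\bar u}_i\cdot\delta u_i+\tfrac12r_i\dot{\bar s}_i\le C|\delta y||\delta u|+\frac\nu tH_i.$$

Next, $\delta\dot y=V(u,y)-V(\bar u,\bar y)-m\,\delta y/t-\varrho$. Both pairs satisfy the constraints, so $\delta u_i\cdot\delta x_i\ge0$. The term containing $m$ therefore has a favourable sign in both of the following estimates, the first of which uses (2.3):

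$$\sum_i d_i(\bar u,\bar y)\,\delta u_i\cdot\delta\dot x_i\le-\alpha|\delta u|^2+C|\delta u|\big(|\delta y|+|\varrho|\big),$$

$$\frac d{dt}|\delta y|^2\le C|\delta y|\big(|\delta u|+|\delta y|+|\varrho|\big).$$

The weights $d_i(\bar u,\bar y)$ are Lipschitz in $t$ and bounded below. Adding the estimates and using Young's inequality gives

$$\dot E+\frac\alpha2|\delta u|^2\le\Big(\frac\nu t+C\Big)E+C|\varrho|^2.$$

Multiply by the decreasing function $t^{-\nu}e^{-Ct}$ and integrate. ∎

### 3.3 Entry chart: realising the formal solution

The series of Lemma 3.3 may diverge. If $\hat r_i=\hat s_i=0$, a flat error in $|u_i|$ could violate the constraint infinitely often. We must therefore realise these identities exactly.

**Lemma 3.6.** *System (3.1) has a solution $(u^*,y^*)$ on some interval $[0,T]$, analytic on $(0,T]$, such that:*

*(a) $x_i^*=r_i^*u_i^*$, with $r_i^*\equiv0$ for $i\notin\mathcal S$ and $|u_i^*|\equiv1$ for $i\notin\mathcal T$;*

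*(b) $(u^*,r^*,z^*)-(u^\circ,r^\circ,z^\circ)$ and its first derivative are flat.*

*Proof.* **The chart.** For $j\notin\mathcal S$ we have $U_j(\hat u,\hat y)=0$. By (2.4), the principal submatrix of $A$ belonging to these indices is invertible. So near $(u^{(0)},0)$ the equations $U_j=0$, $j\notin\mathcal S$, determine these $u_j$ as analytic functions of $(u_i)_{i\in\mathcal S}$ and $y$.

We set $x_j=0$ for $j\notin\mathcal S$, and blow up the other sets by $x_i=r_iu_i$. The coordinates

$$P=\big(t,\,(r_i,u_i)_{i\in\mathcal S},\,z\big)$$

range over a Euclidean neighbourhood of $P_0=(0,(0,u_i^{(0)})_{i\in\mathcal S},0)$. The whole of $u$ and $y$ are now analytic functions $u(P)$ and $y(P)$. Consider

$$\dot t=1,\qquad \dot r_i=u_i\cdot U_i-\frac mt r_i,\qquad \dot u_i=\frac{U_i-(u_i\cdot U_i)u_i}{r_i}\quad(i\in\mathcal S),\qquad \dot z=W-\frac mtz.\tag{3.4}$$

This has the form $\dot P=Z(P)/\Delta(P)$, with $Z$ analytic and $\Delta=t\prod_{i\in\mathcal S}r_i$. Along any orbit, $(u(P),y(P))$ satisfies the differential equation in (3.1). Lemma 3.3 gives a formal solution $\hat P$ of (3.4), with $u(\hat P)=\hat u$. Let $P^\circ(t)$ be the corresponding smooth curve formed from $u^\circ,r^\circ,z^\circ$.

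**An invariant analytic set.** Let $\mathcal I$ be the ideal of analytic germs $f$ at $P_0$ with $f(\hat P)=0$. Since

$$(Zf)(\hat P)=\Delta(\hat P)\,\frac d{dt}f(\hat P),$$

the derivation $Z$ maps $\mathcal I$ into itself. By (P2), choose generators $f_1,\dots,f_k$ of $\mathcal I$. We include among them the functions $1-|u_i(P)|^2$, $i\notin\mathcal T$.

On a neighbourhood $\mathcal U$ of $P_0$ we have $Zf_a=\sum_bc_{ab}f_b$ with analytic coefficients. Along an orbit of (3.4) in $\mathcal U$, the $f_a$ therefore solve a homogeneous linear system. So their common zero set $X\subset\mathcal U$ is invariant.

Each $f_a(P^\circ(t))$ is flat. Applying (P3) to $\sum_af_a^2$ shows that $\operatorname{dist}(P^\circ(t),X)$ is flat. Let $P_n$ be a point of $X$ nearest to $P^\circ(1/n)$, and let $t_n$ be its time coordinate. Then $nt_n\to1$, and

$$|P_n-P^\circ(t_n)|\le C_Q\,t_n^Q\quad\text{for every }Q.\tag{3.5}$$

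**Orbits in a tube.** Consider the tube $|P-P^\circ(t)|\le t^L$, $0<t\le T$. For small $T$ it lies in $\mathcal U$, and within it

$$y(P)\in\mathcal N,\qquad r_i\ge t^L\ \ (i\in\mathcal S),\qquad |u_j(P)|<1\ \ (j\in\mathcal T).$$

For large $n$, let $P_n(t)$, $t\ge t_n$, be the orbit through $P_n$. While it stays in the tube it lies in $X$, so $|u_i|=1$ for all $i\notin\mathcal T$. It therefore gives a solution of (3.1), including the constraints.

Apply Lemma 3.5 with the reference pair $(u^\circ,y^\circ)$. By (3.5) and the flatness of the residual, $|y(P_n(t))-y^\circ(t)|\le C_Qt^Q$ for every $Q$, with constants independent of $n$. For $i\in\mathcal S$ we have

$$|r_i-r_i^\circ|\le|x_i-x_i^\circ|,\qquad |u_i-u_i^\circ|\le 2|x_i-x_i^\circ|/r_i^\circ.$$

Hence, with new constants,

$$|P_n(t)-P^\circ(t)|\le C_Q\,t^Q\quad\text{for every }Q,\tag{3.6}$$

as long as the orbit stays in the tube. Reduce $T$ so that $C_{L+1}T<1$. Then the orbit cannot reach the lateral boundary of the tube, and (3.6) holds on $[t_n,T]$.

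**The limit.** Along a subsequence, $P_n(T)$ converges. The field (3.4) is analytic near each compact part of the tube. So the orbits converge to an analytic orbit $P^*(t)$, $0<t\le T$, which lies in $X$ and satisfies (3.6). This proves (a).

In the tube $\Delta\ge t^{1+NL}$, and $P^\circ$ solves (3.4) up to a flat error. Hence $\dot P^*-\dot P^\circ$ is flat too. Since $u(P^\circ)-u^\circ$ is smooth with zero Taylor series, (b) follows. ∎

### 3.4 Uniqueness

*Proof of Proposition 3.2.* Existence and the stated structure follow from Lemma 3.6. Let $(u,y)$ be any solution with $y$ Lipschitz and $y(0)=0$. We show by induction on $p\ge0$ that

$$y-y^*=O(t^{p+1}).\tag{3.7}$$

This is clear for $p=0$. Assume it for some $p$.

Define $\bar u$ from $u^*$ by replacing $u_j^*$ with $u_j^*/|u_j^*|$ for those $j\in\mathcal T$ whose $\hat s_j$ vanishes to order greater than $p$. These indices become of type 1, with $\bar r_j=0$, and $\bar u-u^*=O(t^{p+1})$. For the other $j\in\mathcal T$, Lemma 3.6(b) shows that $t\dot s_j^*/s_j^*$ tends to the order of $\hat s_j$, which is at most $p$. It also shows that $\dot r_i^*>0$ for $i\in\mathcal S$ and small $t>0$.

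Thus, on a short interval, $(\bar u,y^*)$ is a reference pair of exponent $\nu=p+\frac12$ with residual $O(t^{p+1})$. By Lemma 3.5(a) and (3.7), $t_0^{-\nu}E(t_0)\to0$ as $t_0\to0$. So (3.3) gives

$$\int_0^t|u-\bar u|^2=O(t^{2p+3}),\qquad\text{and hence}\qquad\int_0^t|u-u^*|=O(t^{p+2}).$$

From (3.1), $\frac d{dt}|y-y^*|\le C|u-u^*|+C|y-y^*|$. This yields (3.7) with $p+1$ in place of $p$.

Finally take $p=L$. No component is then modified, so the residual is zero. The same argument shows that the left side of (3.3), with $t_0=0$, vanishes. Hence $y=y^*$ and $u=u^*$ near $t=0$. ∎

### 3.5 Global solutions and convergence

*Proof of Theorem 3.1.* (a), (b) Start at any point of $\Omega$. If $x_i\ne0$ there, then locally $u_i=e(x_i)$ is analytic, and we absorb $x_i$ into $z$. Assumption 2.2 persists, since we may take $u_i=\bar u_i$ for these indices. After a translation, Proposition 3.2 with $m=0$ gives local existence, local uniqueness and (b).

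Applying local uniqueness at the end of an interval of agreement gives global uniqueness. A solution that stays in a compact set up to a finite time is Lipschitz, so it has a limit and can be continued.

(c) We use Minty's monotonicity argument [22]. For solutions of (2.1) itself, read $\phi_i^\varepsilon=|\cdot|$ and use (2.2).

Take a compact neighbourhood in $\Omega$ of $y([0,T])$. Stop $y^\varepsilon$ at the first time $T_\varepsilon$ at which it reaches the boundary, or at $T_\varepsilon=T$ if it does not. Any sequence $\varepsilon\to0$ has a subsequence along which $T_\varepsilon\to T'>0$ and the stopped paths converge uniformly to some $\bar y$. We may also assume that $u^\varepsilon\rightharpoonup\bar u$ and $\dot y^\varepsilon\rightharpoonup\dot{\bar y}$ weak-$*$ in $L^\infty(0,T'')$, for each $T''<T'$.

The limit satisfies $\bar u\in\mathcal B$ and $\bar u_i\cdot\bar x_i=|\bar x_i|$. By (2.2),

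$$u_i^\varepsilon\cdot\dot x_i^\varepsilon=\frac d{dt}\phi_i^\varepsilon(x_i^\varepsilon)\rightharpoonup\frac d{dt}|\bar x_i|=\bar u_i\cdot\dot{\bar x}_i.$$

Since $\dot x_i^\varepsilon-U_i(u^\varepsilon,\bar y)\to0$ uniformly, it follows that

$$(u_i^\varepsilon-\bar u_i)\cdot\big(U_i(u^\varepsilon,\bar y)-U_i(\bar u,\bar y)\big)\rightharpoonup0.$$

Multiply by $d_i(\bar u,\bar y)$, sum and integrate. By (2.3), $u^\varepsilon\to\bar u$ in $L^2(0,T'')$. So $(\bar u,\bar y)$ solves (2.1), and by (a) it equals $(u,y)$ on $[0,T']$.

In particular $y^\varepsilon(T_\varepsilon)\to y(T')$, which is an interior point of the neighbourhood. Hence $T_\varepsilon=T$ eventually. The limit does not depend on the subsequence, and (c) follows. ∎

## 4 Coulomb friction

Consider a mechanical system with configuration $q$, velocity $v=\dot q$ and $N$ point contacts. Contact $i$ has gap $g_i(q)$, normal velocity $w_i=\nabla g_i\cdot v$, and slip velocity $x_i\in\mathbb R^2$ (or $\mathbb R$, for planar motion). Writing $(w,x)=J(q)v$, the equations are

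$$M(q)\dot v=F(t,q,v)+J(q)^\intercal(\lambda,\tau),\qquad \tau_i=-\mu_i\lambda_iu_i,\qquad u\in\mathcal B,\qquad u_i\cdot x_i=|x_i|.\tag{4.1}$$

Here $\lambda_i\ge0$ is the normal force, $\tau_i$ is the friction force, and $\mu_i>0$ is the coefficient of friction. The force $F$ includes the inertial terms.

**Assumption 4.1.** $M$, $F$, $J$ and the $g_i$ are analytic, $M$ is symmetric positive definite, and $J$ has full row rank.

The configuration space may be an analytic manifold, since we can work in charts. By the rank condition, $x$ is part of a local system of coordinates for the state $y=(t,q,v)$. From (4.1),

$$(\dot w,\dot x)=K(\lambda,\tau)+h(y),\qquad K=JM^{-1}J^\intercal,\tag{4.2}$$

with $h$ analytic and $K$ positive definite. Put $G=K^{-1}$, and denote normal and tangential blocks by the subscripts $\mathrm n$ and $\mathrm t$. Our condition on the friction is

$$a\cdot G_{\mathrm{tt}}a>\sum_i\mu_i\,|a_i|\,\big|(G_{\mathrm{nt}}a)_i\big|\qquad\text{for all }a=(a_1,\dots,a_N)\ne0.\tag{4.3}$$

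It holds, for instance, if $\max_i\mu_i$ is less than the reciprocal of the condition number of $K$. For $N=1$ it reads $\mu<\mu_*(q)$, where

$$\mu_*(q):=\min_{|a|=1}\frac{a\cdot G_{\mathrm{tt}}a}{|G_{\mathrm{nt}}a|}\in(0,\infty].\tag{4.4}$$

### 4.1 Closed contacts

While all contacts remain closed, $\dot w=0$, and this determines the normal forces.

**Lemma 4.2.** *Let $K(y)$ and $h(y)$ be analytic, with $K$ symmetric positive definite, and let (4.3) hold.*

*(a) The equations $(0,a)=K(\lambda,\tau)+h$ and $\tau_i=-\mu_i\lambda_iu_i$ have a unique solution $a=U(u,y)$, $\lambda=\lambda(u,y)$. It is analytic for $u$ in a neighbourhood of $\mathcal B$.*

*(b) On the open set of states where $\lambda_i(u,y)>0$ for all $i$ and all $u\in\mathcal B$, Assumption 2.2 holds with $d_i=\mu_i\lambda_i$.*

*(c) If $N=1$, then $\kappa(u):=K_{\mathrm{nn}}-\mu K_{\mathrm{nt}}u>0$ for $|u|\le1$, and*

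$$\lambda=-h_{\mathrm n}/\kappa,\qquad U=(K_{\mathrm{tn}}-\mu K_{\mathrm{tt}}u)\lambda+h_{\mathrm t}.$$

The proof is in Appendix A. Let $\Omega$ be the set of states at which (4.3) holds and the normal forces are positive in the sense of (b). As the $\mu_i$ tend to zero, this becomes the requirement that the frictionless reactions be positive.

**Theorem 4.3.** *Let Assumption 4.1 hold.*

*(a) From each state in $\Omega$ with $g=w=0$ there is exactly one motion with closed contacts, for as long as it remains in $\Omega$.*

*(b) Transitions between stick and slip cannot accumulate at any time from the right.*

*(c) The motion depends continuously on the initial state. On compact time intervals it is the uniform limit of the motions with friction forces $\tau_i=-\mu_i\lambda_i\nabla\phi_i^\varepsilon(x_i)$, for every regularisation.*

*Proof.* Substitute $\lambda(u,y)$ into (4.1). This gives a system of the form (2.1) for which $\{g=w=0\}$ is invariant. Its solutions in this set are exactly the motions with closed contacts. By Lemma 4.2, Theorem 3.1 applies in each chart, and a compact orbit segment is covered by finitely many charts. ∎

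### 4.2 One unilateral contact

Now let $N=1$, and allow the contact to open. The superscripts $\pm$ denote one-sided limits in time.

**Definition 4.4.** An *impact law* assigns to each state with $g=0$ and $w^-<0$ an impulse in the friction cone, after which $0\le w^+\le-w^-$.

A *motion* consists of a right-continuous velocity $v$ of locally bounded variation, the path $q=q_0+\int v$, a right-continuous nondecreasing normal impulse $\Lambda$ with $\Lambda(0)=0$, and a Borel function $u$ with $|u|\le1$. They satisfy

$$M\,dv=F\,dt+J^\intercal(1,-\mu u)\,d\Lambda,\qquad g\ge0,\qquad \operatorname{supp}d\Lambda\subset\{g=0\}.\tag{4.5}$$

The function $\Lambda$ jumps exactly at the times when $g=0$ and $w^-<0$, and the impulse is then given by the impact law. At $d\Lambda$-almost every other time, $u\cdot x=|x|$. We identify motions with the same $(q,v)$.

A state is *admissible* if $g>0$, or if $g=0$ and $w\ge0$.

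No regularity is required of the impact law. One example is Moreau's law [23], in which $w^+=-e_0w^-$ with $e_0\in[0,1]$, and $u\cdot x^+=|x^+|$. For $\mu<\mu_*$ it is well defined, by (P4) and Lemma 4.2 with $h=(-(1+e_0)|w^-|,\,x^-)$. Laws that permit $w^+>-w^-$ can produce reverse chatter [24].

**Theorem 4.5.** *Let $N=1$, let Assumption 4.1 hold, and fix an impact law.*

*(a) Suppose that $\mu<\mu_*(q)$ whenever $g(q)=0$. Then each admissible state gives exactly one maximal motion. If it exists only for a finite time, $(q,v)$ is not contained in any compact set.*

*(b) Under the same condition, every time is followed by an open interval on which the motion is analytic and is entirely free flight, slip or stick.*

*(c) Suppose that $\mu>\mu_*(q_0)$ and $g(q_0)=0$. Then there is a force $F$, analytic near $q_0$, for which two different motions start from rest at $q_0$.*

*Proof.* (a), (b) We first prove local existence and uniqueness. If $g>0$ or $w>0$ initially, every motion begins with free flight. So suppose that $g=w=0$ at $t=0$, and work on a short time interval.

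**Step 1: a bound on the impulse.** Write (4.5) as $dy=V^{\mathrm f}(y)\,dt+B(u,q)\,d\Lambda$, where $V^{\mathrm f}$ is the free-flight field. Put $\sigma=-h_{\mathrm n}$. By Lemma 4.2(c),

$$dw=\kappa\,d\Lambda-\sigma(y)\,dt,\qquad \kappa\ge\kappa_0>0.\tag{4.6}$$

Let $y^{\mathrm f}$ be the analytic solution that ignores the contact, so that $\dot w^{\mathrm f}=-\sigma(y^{\mathrm f})$. Gronwall's inequality gives $|y-y^{\mathrm f}|\le C\Lambda$.

The mean $\langle w\rangle=(w^++w^-)/2$ is nonpositive $d\Lambda$-almost everywhere. At impacts this follows from the impact law. At other positive times in the support, $g$ is differentiable and has a minimum, so $w=0$.

Let $\psi\ge0$ be smooth with $\psi(0)=0$. The chain rule for functions of bounded variation gives

$$d\,\tfrac12(w-\psi)^2=(\langle w\rangle-\psi)\big(\kappa\,d\Lambda-(\sigma+\dot\psi)\,dt\big)\le|w-\psi|\,|\sigma+\dot\psi|\,dt.$$

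So $|w-\psi|\le2\int_0^t|\sigma+\dot\psi|$, and then (4.6) gives $\kappa_0\Lambda\le3\int_0^t|\sigma+\dot\psi|$. Since $|\sigma(y)+\dot w^{\mathrm f}|\le C\Lambda$, Gronwall's inequality yields

$$\Lambda(t)\le C\int_0^t|\dot w^{\mathrm f}-\dot\psi|.\tag{4.7}$$

If $w^{\mathrm f}\ge0$ for small $t$, take $\psi=w^{\mathrm f}$. Then $\Lambda=0$, and $y^{\mathrm f}$ is the unique motion.

Otherwise, by analyticity, $\sigma(y^{\mathrm f})=ct^m+O(t^{m+1})$ with $c>0$ and an integer $m\ge0$. Taking $\psi=0$ in (4.7), we find that every motion satisfies

$$y-y^{\mathrm f}=O(t^{m+1}),\qquad \sigma(y)=ct^m+O(t^{m+1}).\tag{4.8}$$

We treat this case in Steps 2 and 3.

**Step 2: the contact stays closed.** Let $\mathcal E=\frac12w^2+\sigma(y)g$. By (4.8), $w=O(t^{m+1})$ and $g=O(t^{m+2})$, so $0\le\mathcal E=O(t^{2m+2})$. By (4.6),

$$d\mathcal E=\langle w\rangle\kappa\,d\Lambda+g\,d\sigma\le g\,d\sigma.$$

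The measure $g\,d\sigma$ is carried by the open set $\{g>0\}$, where the motion is free flight. On this set, (4.8) gives

$$\dot\sigma=(D\sigma\cdot V^{\mathrm f})(y)=\frac d{dt}\sigma(y^{\mathrm f})+O(t^{m+1})\le\Big(\frac mt+C\Big)\sigma.$$

Thus $t^{-m}e^{-Ct}\mathcal E$ is nonincreasing. It tends to zero as $t\to0$, so $g\equiv w\equiv0$.

Now (4.6) gives $d\Lambda=(\sigma/\kappa)\,dt$. Hence $y$ is Lipschitz and solves

$$\dot y=V^{\mathrm f}(y)+\sigma(y)\,\frac{B(u,q)}{\kappa(u,q)},\qquad |u|\le1,\qquad u\cdot x=|x|.\tag{4.9}$$

Conversely, a solution of (4.9) from our initial state has $g\equiv w\equiv0$. It satisfies (4.8) by Gronwall's inequality. So its normal force is positive for small $t>0$, and it is a motion.

**Step 3: a further blowup.** Express (4.9) in local coordinates $y=(x,z)$, and put $y=y^{\mathrm f}(t)+t^m\tilde y$. By (4.8), solutions of (4.9) correspond to Lipschitz solutions, with $\tilde y(0)=0$, of

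$$\dot{\tilde y}+\frac mt\tilde y=\frac{V^{\mathrm f}(y)-V^{\mathrm f}(y^{\mathrm f})}{t^m}+\tilde\sigma\,\frac B\kappa,\qquad\tilde\sigma=\frac{\sigma(y)}{t^m}.\tag{4.10}$$

The right side is analytic in $(u,t,\tilde y)$, and $\tilde\sigma=c>0$ at $(t,\tilde y)=(0,0)$. There are two cases.

Suppose that $x^{\mathrm f}$ vanishes to order $j\le m$, where $j=0$ is allowed. Then $x=t^j(t^{-j}x^{\mathrm f}+t^{m-j}\tilde x)$. The bracket is analytic and nonzero at the origin, so $u=e(x)$ is analytic in $(t,\tilde x)$. Proposition 3.2 applies with $N=0$.

Suppose instead that $x^{\mathrm f}=O(t^{m+1})$. Replace $\tilde x$ by $t^{-m}x=\tilde x+t^{-m}x^{\mathrm f}$. This adds the analytic term $t^{-m}\dot x^{\mathrm f}$ to its equation, and the constraint becomes $u\cdot\tilde x=|\tilde x|$. The part of that equation which depends on $u$ is

$$\tilde\sigma\,(K_{\mathrm{tn}}-\mu K_{\mathrm{tt}}u)/\kappa.$$

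This is the function $U$ of Lemma 4.2 for $h=(-\tilde\sigma,0)$, whose normal force $\tilde\sigma/\kappa$ is positive. So Assumption 2.2 holds near the origin, and Proposition 3.2 applies with $N=1$.

In both cases we obtain a unique local motion, with the structure stated in (b).

**Step 4: continuation.** If two motions agree before some time, their left limits agree. By the impact law they agree at that time, and by local uniqueness they agree beyond it. So there is a unique maximal motion.

Suppose that it stays in a compact set up to a finite time. Then (4.6) bounds $\Lambda$, so $v$ has a left limit at that time. After applying the impact law if necessary, we reach an admissible state and can continue the motion. This proves (a) and (b).

(c) By (4.4), and changing sign if necessary, there is a unit vector $\eta$ with $\eta\cdot G_{\mathrm{tt}}\eta+\mu G_{\mathrm{nt}}\eta<0$ at $q_0$. For $r>0$ put

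$$(\lambda^0,\tau^0)(q)=(1,-\mu\eta)-r\,G(q)(0,\eta).$$

Since $J$ has full rank, we can choose an analytic $F$ such that $h=-K(\lambda^0,\tau^0)$. At $q_0$,

$$\mu\lambda^0-|\tau^0|=-r\big(\eta\cdot G_{\mathrm{tt}}\eta+\mu G_{\mathrm{nt}}\eta\big)+O(r^2),$$

which is positive for small $r$. So the reaction $(\lambda^0,\tau^0)$ lies inside the friction cone, and by (4.2) it gives a sticking motion. The reaction $(1,-\mu\eta)$ gives a second motion, with $w=0$ and $x=rt\eta$. ∎

**Remark 4.6.** For a particle, $G_{\mathrm{nt}}=0$ and $\mu_*=\infty$, so we recover the well-posedness established in [4, 14]. In general, Lemma 4.2(c) shows that $\mu_*$ is at most the Painlevé value $\mu_{\mathrm P}=K_{\mathrm{nn}}/|K_{\mathrm{nt}}|$, at which $\kappa$ can first vanish. For planar motion the two values agree. In space the inequality can be strict, as section 5.2 shows.

## 5 Examples

### 5.1 The $e$-linear system

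Take $N=1$ and $U=A(z)u+f(x,z)$, with all data analytic. If $A+A^\intercal$ is negative definite, Assumption 2.2 holds with $d_1=1$. In the normal form of [11],

$$A=\begin{pmatrix}a&-b\\ b&d\end{pmatrix},$$

this is Case I with $a,d<0$. For any $b$, Theorem 3.1 gives a unique forward solution and convergence for every $\Psi$. This includes passage through tangencies of any order.

Conversely, let $A$ be constant and invertible, and suppose that $A+A^\intercal$ has a positive eigenvalue. Then there is a unit vector $\eta$ with $\eta\cdot A^{-1}\eta>0$. Take $f=r\eta-A\eta$ with $r>0$ small. One solution from the origin is $x=rt\eta$. Another is $x\equiv0$, with $u=\eta-rA^{-1}\eta$ inside the unit ball.

So, among the systems of [11] with $ad\ne0$ and $\det A\ne0$, those with $a,d<0$ are exactly the ones that are well posed for every analytic $f$.

### 5.2 The Painlevé rod in three dimensions

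Consider a uniform slender rod of unit mass, one tip of which can touch a rough plane [10]. As usual, only this tip interacts with the plane. Let $p=(p_{\mathrm n},p_{\mathrm t})$ be the unit vector along the rod. Then

$$K=4I-3pp^\intercal,\qquad G=\tfrac14(I+3pp^\intercal).$$

For a unit tangential vector $a$, put $\chi=|p_{\mathrm t}\cdot a|$, so that $|p_{\mathrm n}|\le\sqrt{1-\chi^2}$. Then

$$\frac{a\cdot G_{\mathrm{tt}}a}{|G_{\mathrm{nt}}a|}=\frac{1+3\chi^2}{3|p_{\mathrm n}|\chi}\ge\frac{4\chi^2+(1-\chi^2)}{3\chi\sqrt{1-\chi^2}}\ge\frac43.$$

Equality holds when $a$ is parallel to $p_{\mathrm t}$ and $\chi^2=1/5$. Hence $\min_q\mu_*=4/3$.

By Theorem 4.5, the rod has exactly one motion for every $\mu<4/3$, for every analytic force and every impact law of Definition 4.4. The constant cannot be increased. Under gravity, with Moreau's inelastic law, the energy does not increase, so the motion exists for all time.

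At a given inclination $\vartheta>0$ to the plane with $\cos^2\vartheta>1/3$, the minimum over $a$ occurs at $\chi^2=1/3$. Then

$$\mu_*=\frac2{\sqrt3\,\sin\vartheta}<\frac{1+3\cos^2\vartheta}{3\sin\vartheta\cos\vartheta}=\mu_{\mathrm P}.$$

For $\mu$ between these values, a suitable force allows both stick and oblique slip, although $\kappa>0$ for every slip direction.

### 5.3 A smooth system with non-unique solutions

Assumption 2.1 cannot be weakened to $C^\infty$ in Theorem 3.1. The following example uses the mechanism found for oblique reflection in [6, 20]; see also [28]. Take $N=2$, $k_1=k_2=1$ and

$$\dot x=-Su+f(t),\qquad S=\begin{pmatrix}1&-2\\2&1\end{pmatrix}.$$

Assumption 2.2 holds because $S+S^\intercal=2I$.

Consider the polygonal spiral out of the origin whose vertices are the forward and backward images of $(1,0)$ under $(a,b)\mapsto2(b,-a)$. Let $\xi(t)$ traverse the edge ending at the vertex of norm $2^{-n}$ during $[1/(n+1),1/n]$. Use a fixed smooth monotone parametrisation whose derivative is flat at both ends.

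Put $\zeta=S^{-1}\dot\xi$. On an edge starting on the $i$th axis, only $\zeta_i$ is nonzero, and its sign is opposite to that of $\xi_i$. So $\xi_i\zeta_i\le0$ throughout. The componentwise positive and negative parts $\xi_\pm$ and $\zeta_\pm$ are $C^\infty$, and are flat at $t=0$. Define

$$x=\xi_+,\quad u=(1,1)-\zeta_+,\qquad\qquad \tilde x=\xi_-,\quad \tilde u=(1,1)-\zeta_-.$$

For small $t$ both pairs satisfy the constraints in (2.1). Also $\dot x+Su=\dot{\tilde x}+S\tilde u$. Taking this common smooth function as $f$, we obtain two different solutions from the origin.

## 6 Discussion and conclusions

We have shown that analytic monotone systems with isolated discontinuity sets have unique forward solutions, and that regularised systems converge to them. The result holds through every degenerate transition, without a classification of those transitions. For $e$-linear systems it singles out the attracting Case I of [11]. For a mechanical system with one frictional contact, it identifies $\mu_*$ as the exact threshold of determinism under analytic forces.

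Several questions remain. Theorem 4.3 assumes closed, independent contacts. We have not treated redundant contacts, or several unilateral contacts with simultaneous impacts. We have not decided the borderline case $\mu=\mu_*$, or whether (4.3) is necessary when $N>1$. Finally, the example of section 5.3 uses two discontinuity sets, so less regularity may suffice for a single closed contact.

## Appendix A. Proof of Lemma 4.2

(a) Put $(\lambda^0,\tau^0)=-Gh$. The first equation is equivalent to

$$\lambda=G_{\mathrm{nt}}a+\lambda^0,\qquad \tau=G_{\mathrm{tt}}a+\tau^0.$$

The friction law then becomes

$$(G_{\mathrm{tt}}a)_i+\mu_i(G_{\mathrm{nt}}a)_i\,u_i=-\tau_i^0-\mu_i\lambda_i^0u_i.$$

Write the left side as $(\mathcal L_ua)_i$. By (4.3) and compactness, $a\cdot\mathcal L_ua\ge\beta(y)|a|^2$ for all $u\in\mathcal B$, with $\beta$ positive and continuous. So $\mathcal L_u$ is invertible for $u$ near $\mathcal B$, and the solution is analytic.

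(b) Let $\delta$ denote the value at $u$ minus the value at $\bar u$. Then

$$\delta\tau_i=-\mu_i\lambda_i(\bar u,y)\,\delta u_i-\mu_i\,\delta\lambda_i\,u_i,$$

which is the same as

$$\mu_i\lambda_i(\bar u,y)\,\delta u_i=-(\mathcal L_u\delta a)_i.$$

Take the scalar product with $\delta a_i$ and sum over $i$. The left side of (2.3) is then at most $-\beta|\delta a|^2$. Since the normal forces are positive, the same identity gives $|\delta u|\le C(y)|\delta a|$ with $C$ continuous. This proves (2.3).

(c) Suppose that $\kappa(u)=0$ for some $|u|\le1$. Then $K(1,-\mu u)=(0,a)$ with $a\ne0$. So $G_{\mathrm{nt}}a=1$ and $G_{\mathrm{tt}}a=-\mu u$, and hence

$$a\cdot G_{\mathrm{tt}}a\le\mu|a|=\mu|a|\,|G_{\mathrm{nt}}a|.$$

This contradicts (4.3). Since $\kappa(0)>0$, $\kappa$ is positive on the whole ball. The formulae for $\lambda$ and $U$ are the normal and tangential components of the equations in (a). ∎
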